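\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Double sliceness is not a homological property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot in $S^3$ is {\em doubly slice} if it is a cross-section of an unknotted $2$--sphere in $S^4$. Call a $2$--sphere {\em homologically unknotted} if its Alexander module vanishes. We construct infinitely many knots which are cross-sections of smooth, homologically unknotted spheres in $S^4$ and yet are not doubly slice, even in the topological category. More precisely, for pairwise coprime $p,q,r\ge2$ we find such a knot $K$ with the following property: the group of any locally flat, homologically unknotted sphere through $K$ has a subgroup mapping onto the fundamental group of the Brieskorn sphere $\Sigma(p,q,r)$. The main tool is an extension theorem. If a homomorphism from a free group to a finitely generated group induces isomorphisms on all lower central quotients, then every finite-dimensional unitary representation of the free group extends along it. This lets us pass from nilpotent information, which $L^2$--signatures control, to a perfect group, which has no solvable quotients at all.
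\end{abstract}

\maketitle

\section{Introduction and Overview}

R.H. Fox asked which knots in $S^3$ occur as the equatorial cross-section of an unknotted $2$--sphere in $S^4$ \cite{Fo}. Such knots are called {\it doubly slice}. By the work of E.C. Zeeman on twist spinning \cite{Z}, the knot $T\#-T$ is doubly slice for every knot $T$. In the other direction, D.W. Sumners \cite{Su} showed that the Seifert form of a doubly slice knot is hyperbolic; in particular its Alexander module splits into two halves, one for each of the two slice discs. Finer obstructions have been built on this splitting, or on the embeddings of the branched covers of the knot in $S^4$. They use Casson--Gordon invariants \cite{GL}, \cite{LM}, eta invariants \cite{Fr}, $L^2$--signatures \cite{Ki}, \cite{KK} and, in the smooth category, correction terms \cite{Me}.

\smallbreak

We write $G'$ for the commutator subgroup of a group $G$. For a knot $K$ we denote by $X_K$ its exterior, by $\pi_K$ its group, by $M_K$ its $0$--surgery and by $A(K)=H_1(\pi_K')$ its Alexander module. Homology has integer coefficients unless stated otherwise.

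\begin{defn}
Let $V_1,V_2$ be topological homology $4$--balls with boundary $S^3$, and let $S$ be a locally flat $2$--sphere in $V_1\cup_{S^3}V_2$ which meets $S^3$ transversely in a knot $K$. We call $K$ a {\it cross-section} of $S$, and we write $\pi_S$ for the fundamental group of the exterior of $S$. The sphere is {\it homologically unknotted} if $H_1(\pi_S')=0$, that is, if $\pi_S'$ is perfect.
\end{defn}

Suppose that $K$ is a cross-section of a homologically unknotted sphere. Then $A(K)$ splits exactly as it does for a doubly slice knot (Lemma 6), and every finite cyclic branched cover of $K$ embeds in an integral homology $4$--sphere (Section 5). So the data from which the above obstructions start are all present. The only thing missing is the triviality of the perfect group $\pi_S'$. This paper is about the following question.

\smallbreak
\noindent{\it Is every cross-section of a homologically unknotted sphere doubly slice?}
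\smallbreak

In the smooth category gauge theory can detect perfect groups. For example, C. McDonald \cite{Mc} used it to find homology $3$--spheres which embed smoothly in a homology $4$--sphere but in no homotopy $4$--sphere. In the topological category, on the other hand, Freedman's theory often makes perfect groups irrelevant: every homology $3$--sphere embeds in $S^4$, and every knot with Alexander polynomial one is doubly slice \cite{FQ}, \cite{Me}. As far as we know, the question was open in this category. We show that the answer is negative in both categories.

\bigbreak

Let $\eta_0\cup\eta_1\subset X_{K_0}$ be a link which is trivial in $S^3$, and let $J$ be a knot. {\it Infecting} $K_0$ by $J$ means replacing a tubular neighbourhood of each $\eta_i$ by a copy of $X_J$, so that the meridian and the longitude of $J$ are identified with the longitude and the meridian of $\eta_i$ respectively. The result is a knot $K$ in $S^3$. Killing the two copies of $\pi_J'$ gives an epimorphism
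\[
c\colon\pi_K\longrightarrow\pi_{K_0}.
\]
If the $\eta_i$ are null-homologous in $X_{K_0}$, then $c$ induces an isomorphism $A(K)\cong A(K_0)$.

A group is {\it poly-torsion-free-abelian} (PTFA) if it has a finite normal series with torsion-free abelian quotients. Let $\rho(M,\phi)$ denote the von Neumann $\rho$--invariant of a closed oriented $3$--manifold $M$ and a homomorphism $\phi$ defined on $\pi_1(M)$. Let $\rho_0(J)$ denote the mean value of the Levine--Tristram signature function of $J$. We shall use $\rho$--invariants only through the following known facts.

\begin{thm}[Properties of $\rho$--invariants]\
\begin{enumerate}
\item {\rm(\cite{COT1}, Theorem 4.2)} Let $W$ be the exterior of a locally flat slice disc for $K$ in a homology ball. If $\phi$ is the restriction to $\pi_1(M_K)$ of a homomorphism from $\pi_1(W)$ to a PTFA group, then $\rho(M_K,\phi)=0$.
\item {\rm(\cite{CG}, \cite{Ch})} For each $M$ there is a constant $C(M)$ such that $|\rho(M,\phi)|\le C(M)$ for all $\phi$.
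\item {\rm(\cite{COT2}, Proposition 3.2; \cite{CHL}, Lemma 2.3)} Let $K$ be obtained by infecting $K_0$ as above. Let $\phi$ map $\pi_1(M_K)$ to a torsion-free group, with cyclic image on each copy of $\pi_J$. Then $\phi$ induces a homomorphism $\phi_0$ on $\pi_1(M_{K_0})$, and
\[
\rho(M_K,\phi)=\rho(M_{K_0},\phi_0)+\varepsilon\,\rho_0(J),
\]
where $\varepsilon\in\{0,1,2\}$ is the number of indices $i$ with $\phi_0(\eta_i)\ne1$.
\end{enumerate}
\end{thm}

\noindent{\bf The main results:} These are Theorem 3 in Section 3 and Theorem 4 in Section 4. For pairwise coprime $p,q,r\ge2$, Theorem 3 gives a knot $K$ which is a cross-section of a smooth sphere $S_0\subset S^4$ such that
\[
\pi_{S_0}'\cong\pi_1\Sigma(p,q,r)
\]
and $\pi_K\to\pi_{S_0}$ is onto. In particular $S_0$ is homologically unknotted. Theorem 4 says that no other choice of slice discs does better. For every homologically unknotted sphere $S$ with cross-section $K$ we have
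\[
\ker(\pi_K\to\pi_S)\ \subset\ \ker(\pi_K\to\pi_{S_0}).
\]
Hence $K$ is not doubly slice, even topologically.

\smallbreak

The argument has two steps. We begin with the cross-section $T\#-T$ of the $r$--twist spin of the torus knot $T=T(p,q)$, and we infect it along two commutators which bound discs on both sides. Theorem 1 then shows that any other homologically unknotted sphere through $K$ looks like $S_0$, on each side, to all nilpotent quotients of the commutator subgroup. This alone says nothing about a perfect group. The second step is Theorem 2, proved in Section 2, which turns agreement of nilpotent quotients into the extension of {\it all} finite-dimensional unitary representations. We apply it on each side and glue. Finally, Section 5 contains explicit examples.

\smallbreak

Forcing a curve to die by infecting it with a knot of large signature is a method of Cochran and Teichner \cite{CT}; see also \cite{CHL}. Infections along curves which bound discs are studied in \cite{CFT}. The model for Theorem 2 is the degree argument of Gerstenhaber and Rothaus \cite{GR}, which Gordon \cite{Go} brought into concordance theory; see also Agol \cite{Ag}. Those arguments apply to ribbon concordances, where the relations form a square system of equations. Here the competing slice discs are arbitrary, so there is no such system. We replace it by a real algebraic cycle and the localization theorem of equivariant cohomology.

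\smallbreak

One limitation should be pointed out. The centre of the torus knot group is used in Lemma 9, to prove that a certain group is finitely generated. We do not know whether every sphere $S$ with $\pi_S'$ perfect and non-trivial has a cross-section which is not doubly slice.

\section{Extension of unitary representations}

This section is independent of knot theory. We write $\gamma_kG$ for the lower central series of a group $G$.

\begin{defn}
Let $F$ be a free group of finite rank $n$. A {\it parafree extension} of $F$ is a homomorphism $j\colon F\to P$ to a finitely generated group $P$ which induces isomorphisms $F/\gamma_kF\cong P/\gamma_kP$ for all $k$.
\end{defn}

The terminology follows Baumslag \cite{Ba}. Fix a parafree extension and an integer $N\ge1$. Put
\[
\mathcal R=\Hom(P,U(N)),\qquad \mathcal X=\Hom(F,U(N))=U(N)^n,
\]
and let $f\colon\mathcal R\to\mathcal X$ be composition with $j$. Since $P$ is finitely generated, $\mathcal R$ is a compact real algebraic set.

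\begin{lem}
The map $f$ takes a neighbourhood of the trivial representation in $\mathcal R$ homeomorphically onto a neighbourhood of the trivial representation in $\mathcal X$.
\end{lem}

\begin{proof}
Regard $U(N)$ as the group of real points of an algebraic group $\mathbf U$ over $\R$. Then $\mathcal R$ and $\mathcal X$ are the real points of the schemes $\Hom(P,\mathbf U)$ and $\Hom(F,\mathbf U)$. These are of finite type, and the second is smooth.

Let $A$ be a local Artinian $\R$--algebra with residue field $\R$. The $A$--points of the two schemes which reduce to the trivial representation are the homomorphisms from $P$, respectively $F$, to the kernel of $\mathbf U(A)\to\mathbf U(\R)$. This kernel is a nilpotent group, because its elements are congruent to the identity matrix modulo a nilpotent ideal. So $j$ induces a bijection between the two sets of $A$--points.

As $A$ is arbitrary, $f$ induces an isomorphism of completed local rings at the trivial representation. Thus $f$ is \'etale there, and the inverse function theorem gives the claim.
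\end{proof}

To go from this local statement to a global one we compute a degree modulo $2$ at a fixed point of a group action.

\begin{lem}
Let $Q$ be a finite elementary abelian $2$--group. Let $Q$ act by algebraic automorphisms on a compact real algebraic set $Y$ of dimension $m$, and smoothly on a closed connected $m$--manifold $X$. Let $f\colon Y\to X$ be continuous and equivariant. Suppose that there is a fixed point $y\in Y^Q$ such that:
\begin{enumerate}
\item $f$ takes a neighbourhood of $y$ homeomorphically onto a neighbourhood of $f(y)$;
\item $y$ is the only fixed point in the fibre $f^{-1}(f(y))$.
\end{enumerate}
Then $f$ is onto.
\end{lem}

\begin{proof}
All coefficients in this proof are in $\F_2$. The sum of the $m$--simplices of a semi-algebraic triangulation of $Y$ is a cycle, and its class $[Y]$ does not depend on the triangulation (\cite{BCR}, Section 11.3). In particular $[Y]$ is $Q$--invariant.

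Consider the spectral sequence
\[
E_2^{i,l}=H^i(Q;H^l(Y))\ \Longrightarrow\ H_Q^{i+l}(Y)
\]
of the Borel construction. Its rows above $l=m$ vanish, so there is an edge homomorphism $H_Q^k(Y)\to H^{k-m}(Q;H^m(Y))$. Following it by evaluation on $[Y]$ we obtain a map
\[
I\colon H_Q^*(Y)\longrightarrow H^{*-m}(Q)
\]
which is linear over the polynomial ring $H^*(Q)$. On a class of degree $m$, the map $I$ forgets the action and evaluates on $[Y]$.

Put $x=f(y)$, and let $\theta\in H_Q^m(X,X\setminus\{x\})$ be the equivariant Thom class of the tangent space at $x$. By (1) we have $f^{-1}(x)=\{y\}\sqcup C$ with $C$ compact. Therefore $f^*\theta=\theta_y+\theta_C$ in $H_Q^m(Y)$, where $\theta_y$ comes from $H_Q^m(Y,Y\setminus\{y\})$ and $\theta_C$ comes from $H_Q^m(Y,Y\setminus C)$. Again by (1), $I(\theta_y)=1$.

By (2) the fixed set $Y^Q$ lies in $Y\setminus C$, so $\theta_C$ restricts to zero on $Y^Q$. The localization theorem says that the kernel of $H_Q^*(Y)\to H_Q^*(Y^Q)$ is a torsion module over $H^*(Q)$ (\cite{tD}, Section III.3). So $e\,\theta_C=0$ for some non-zero $e\in H^*(Q)$. Then $e\,I(\theta_C)=0$, and hence $I(\theta_C)=0$.

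We conclude that $I(f^*\theta)=1$. This means that $f^*\colon H^m(X)\to H^m(Y)$ is non-zero. If $f$ missed a point $z$, this map would factor through $H^m(X\setminus\{z\})=0$.
\end{proof}

The two lemmas combine as follows.

\begin{thm}[Extension Theorem]
Let $j\colon F\to P$ be a parafree extension. For every representation $\alpha\colon F\to U(N)$ there is a representation $\beta\colon P\to U(N)$ with $\beta\circ j=\alpha$.
\end{thm}

\begin{proof}
Let $Q\subset U(N)$ be the group of diagonal matrices with entries $\pm1$, acting on $\mathcal R$ and $\mathcal X$ by conjugation. Put $m=\dim\mathcal X=nN^2$.

Choose a $Q$--invariant, semi-algebraic, open neighbourhood $O\subset\mathcal R$ of the trivial representation, small enough for Lemma 1 to apply. Then $O$ has dimension $m$. Its Zariski closure $Y\subset\mathcal R$ is compact and $Q$--invariant, and it also has dimension $m$ (\cite{BCR}, Proposition 2.8.2). Since $O$ is open in $Y$, condition (1) of Lemma 2 holds for $f|_Y$ at the trivial representation.

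A representation fixed by $Q$ is diagonal, so it factors through $H_1(P)$. Since $H_1(F)\to H_1(P)$ is onto, such a representation is trivial as soon as it is trivial on $F$. This is condition (2). Hence $f(Y)=\mathcal X$.
\end{proof}

\begin{rem}
In general there is no retraction $P\to F$ along which one could pull back $\alpha$. Indeed, there are finitely generated parafree groups of every rank $n\ge2$ with no non-cyclic free quotient (\cite{IIKM}, Theorem G).
\end{rem}

\section{Cross-sections of homologically unknotted spheres}

Fix coprime integers $p,q\ge2$ and an integer $r\ge1$ coprime to $pq$. Let $T$ be the torus knot $T(p,q)$, with group
\[
\pi_T=\langle x,y\mid x^p=y^q\rangle .
\]
The element $h=x^p$ is central and has degree $pq$ in $H_1(\pi_T)=\Z$. The subgroup $F=\pi_T'$ is free of rank $n=(p-1)(q-1)$. A meridian is $t=x^ky^l$, where $kq+lp=1$. The subgroup $\langle t,x\rangle$ contains both $y^l$ and $y^q$, so $t$ and $x$ generate $\pi_T$.

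\smallbreak

Let $(B^3,T^\circ)$ be the knotted arc with closure $T$, and put
\[
(B_+,D_+)=(B^3,T^\circ)\times[0,1].
\]
The boundary of this pair is $(S^3,K_0)$, where $K_0=T\#-T$. The group $\pi_{K_0}$ is the amalgam over $\langle t\rangle$ of two copies of $\pi_T$, and we mark elements of the second copy with a bar. The exterior of $D_+$ has group $\pi_T$. Inclusion induces the folding map $\psi_+\colon\pi_{K_0}\to\pi_T$, whose kernel is normally generated by
\[
a=x^{-1}\bar x .
\]

Let now $\tau$ be the diffeomorphism of $(S^3,K_0)$ which is supported in $\partial B^3\times[0,1]$ and rotates $\partial B^3\times\{s\}$ through the angle $2\pi rs$ about the ends of $T^\circ$. For a suitable sense of rotation, it fixes the first copy of $\pi_T$ and sends $\bar g$ to $t^r\bar g\,t^{-r}$. Let $(B_-,D_-)$ be a second copy of $(B_+,D_+)$, with its boundary identified with $(S^3,K_0)$ by $\tau$. It gives an epimorphism $\psi_-=\psi_+\circ\tau_*^{-1}\colon\pi_{K_0}\to\pi_T$, whose kernel is normally generated by
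\[
b=x^{-1}t^r\bar x\,t^{-r}.
\]
The sphere $D_+\cup D_-$ is the $r$--twist spin of $T$, and the next lemma is due to Zeeman \cite{Z}.

\begin{lem}
Let $\Gamma=\pi_{K_0}/\ncl{a,b}$ be the pushout of $\psi_+$ and $\psi_-$. Then $\Gamma'\cong\pi_1\Sigma(p,q,r)$. This group is perfect and residually finite, and it is non-trivial if $r\ge2$.
\end{lem}

\begin{proof}
The group $\Gamma$ is obtained from $\pi_T$ by making $t^r$ central. So the kernel of $\Gamma\to\Z/r$ is $\Gamma'\times\langle t^r\rangle$, and $\Gamma'$ is isomorphic to the kernel of $\pi_T/\ncl{t^r}\to\Z/r$. This is the fundamental group of the $r$--fold branched cover of $T$, which is the Brieskorn homology sphere $\Sigma(p,q,r)$ \cite{Mi2}. For $r\ge2$ it maps onto the $(p,q,r)$ triangle group. For residual finiteness see \cite{He}.
\end{proof}

\begin{defn}
A {\it trivial disc system} in a $4$--ball is a union of disjoint smooth discs which is isotopic, relative to its boundary, to disjoint discs in $S^3$ with their interiors pushed into the ball.
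\end{defn}

Two trivial disc systems with the same boundary are isotopic relative to the boundary (\cite{Li}; \cite{Ka}, Proposition 8.6).

\begin{lem}
There is a link $\eta_0\cup\eta_1\subset X_{K_0}$, trivial in $S^3$, such that:
\begin{enumerate}
\item up to conjugacy and inversion, $\eta_i$ represents the commutator $[a,\,t^ib\,t^{-i}]$;
\item the link bounds a trivial disc system in $B_+$ missing $D_+$, and a trivial disc system in $B_-$ missing $D_-$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose two disjoint proper arcs in $B^3\setminus T^\circ$, with ends near the base point, each representing $x$. By changing crossings of these arcs with themselves and with each other, we may assume that they form a trivial tangle in $B^3$. Their products with $[0,1]$ form a trivial disc system in $B_+$ missing $D_+$. Its boundary is a trivial link $a_0\cup a_1$ whose components represent the conjugacy class of $a$. In the same way we obtain a trivial link $b_0\cup b_1$ whose components represent the class of $b$, and which bounds a trivial disc system in $B_-$ missing $D_-$. These properties survive isotopies of either link in $X_{K_0}$.

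A crossing change between the two links is a finger move along an arc, and this arc can be taken to miss $K_0$. So, after an isotopy of $b_0\cup b_1$ in $X_{K_0}$, the four curves form a trivial link in $S^3$. Join $a_i$ to $b_i$ by an arc, chosen so that the two loops of the resulting graph represent $a$ and $t^ib\,t^{-i}$. By crossing changes involving the two new arcs, which again are homotopies in $X_{K_0}$, we may assume that the union of the two graphs is planar in $S^3$.

In neighbourhoods of these graphs we find disjoint punctured tori $P_0,P_1\subset X_{K_0}$, standardly embedded in $S^3$, whose standard cores are isotopic to $a_i$ and $b_i$. We use the same names for the cores. Put $\eta_i=\partial P_i$. This is a trivial link, and (1) holds.

Push the interiors of the $P_i$ slightly into $B_+$ and compress them along the discs bounded by the $a_i$. The framings agree, since both are zero. The result is a pair of disjoint discs for $\eta_0\cup\eta_1$ which misses $D_+$. If we forget $D_+$, the discs for $a_0\cup a_1$ are isotopic, relative to the boundary, to push-ins of the standard compressing discs of $P_0\cup P_1$ in $S^3$. So the new disc system is trivial. In $B_-$ we compress along the $b_i$ instead.
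\end{proof}

\begin{defn}
Choose a knot $J$ with $|\rho_0(J)|>C(M_{K_0})$, for example a connected sum of sufficiently many right-handed trefoils. Let $K=K(p,q,r)$ be the knot obtained by infecting $K_0$ by $J$ along $\eta_0\cup\eta_1$.
\end{defn}

The curves $\eta_i$ are null-homologous in $X_{K_0}$. So
\[
A(K)\cong A(K_0)\cong H_1(F)\oplus H_1(F),
\]
which is free abelian of rank $2n$.

\begin{lem}
For each sign, $K$ bounds a smooth disc in the $4$--ball whose exterior has group $\pi_T$, in such a way that inclusion induces $\psi_\pm\circ c\colon\pi_K\to\pi_T$.
\end{lem}

\begin{proof}
Let $\Delta_0\cup\Delta_1\subset B_\pm$ be the disc system of Lemma 4. Remove thin tubular neighbourhoods $\Delta_i\times D^2$. To each solid torus $\Delta_i\times\partial D^2$ glue a new $4$--ball along a tubular neighbourhood of $J$ in its boundary, matching $\partial\Delta_i$ with the meridian of $J$ and $\partial D^2$ with the longitude. On the boundary this operation is the infection. So $D_\pm$ becomes a disc for $K$ in a new $4$--manifold.

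Since the disc system is trivial, the complement of its neighbourhood is a boundary connected sum of collars on the two solid tori. Hence the new manifold is a boundary connected sum of two balls, and so it is a ball.

By van Kampen's theorem, gluing in the new balls kills the meridians of the $\Delta_i$ and does nothing else, just as putting back $\Delta_i\times D^2$ would. So the group of the disc exterior is unchanged. The two copies of $\pi_J$ die in it, because they lie in the new balls. They also die under $\psi_\pm\circ c$, because $\psi_\pm(\eta_i)=1$. On the complement of the $\eta_i$ nothing has changed, so the two homomorphisms agree.
\end{proof}

\begin{thm}[Existence of a homologically unknotted sphere]
The knot $K(p,q,r)$ is a cross-section of a smooth sphere $S_0\subset S^4$ with $\pi_{S_0}\cong\Gamma$, and the map $\pi_K\to\pi_{S_0}$ is onto. In particular $\pi_{S_0}'\cong\pi_1\Sigma(p,q,r)$, and $S_0$ is homologically unknotted.
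\end{thm}

\begin{proof}
Let $S_0$ be the union of the two discs of Lemma 5. The union of the two balls is $S^4$, by Cerf's theorem \cite{Ce}. The group $\pi_{S_0}$ is the pushout of $\psi_+\circ c$ and $\psi_-\circ c$. Since $c$ is onto, this is $\Gamma$. Now apply Lemma 3.
\end{proof}

\section{Comparison with an arbitrary homologically unknotted sphere}

Throughout this section $K=K(p,q,r)$, and $S$ is any homologically unknotted sphere with cross-section $K$, in the sense of Definition 1. Its exterior is
\[
E=W_1\cup_{X_K}W_2,
\]
where $W_i$ is the exterior of a locally flat slice disc in the homology ball $V_i$ (see \cite{FQ}, Section 9.3, for normal bundles). A tilde denotes the infinite cyclic cover.

\begin{lem}
Inclusion induces an isomorphism $A(K)\cong H_1(\widetilde W_1)\oplus H_1(\widetilde W_2)$. Moreover $H_2(\widetilde W_i;\Q)=0$ for $i=1,2$.
\end{lem}

\begin{proof}
By hypothesis $H_1(\widetilde E)=0$. The manifold $E$ is a homology circle and $\partial\widetilde E$ is connected. So Milnor duality \cite{Mi1} gives
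\[
H_2(\widetilde E;\Q)\cong H^1(\widetilde E,\partial\widetilde E;\Q)=0.
\]
Since $H_2(\widetilde X_K)=0$, the Mayer--Vietoris sequence reads
\[
0\to H_2(\widetilde W_1)\oplus H_2(\widetilde W_2)\to H_2(\widetilde E)\to A(K)\to H_1(\widetilde W_1)\oplus H_1(\widetilde W_2)\to0 .
\]
Here $H_2(\widetilde E)$ is a torsion group and $A(K)$ is torsion-free. Both claims follow.
\end{proof}

Let now $W$ be either of $W_1,W_2$. Put $G=\pi_1(W)$ and $B=G'$. By Lemma 6, the group $H_1(B)$ is free abelian of finite rank, the map $A(K)\to H_1(B)$ is onto, and $H_2(B;\Q)=0$. Consider the rational lower central series
\[
B_k=\{g\in B : g^m\in\gamma_kB\text{ for some }m\ge1\},\qquad B_\omega=\bigcap_kB_k .
\]
These subgroups are normal in $G$. Each $B/B_k$ is torsion-free nilpotent, and each $G/B_k$ is PTFA. Also $B_2=B'$, because $H_1(B)$ is torsion-free.

We shall use a theorem of Stallings (\cite{St}, Theorem 7.3). Since $H_2(B;\Q)=0$, it says the following. If a homomorphism from a free group $L$ to $B$ is an isomorphism on $H_1(-;\Q)$, then it induces injections $L/\gamma_kL\to B/B_k$ and isomorphisms
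\[
(\gamma_kL/\gamma_{k+1}L)\otimes\Q\cong(B_k/B_{k+1})\otimes\Q
\]
for all $k$. In particular $\mathcal L=\bigoplus_k(B_k/B_{k+1})\otimes\Q$ is the free Lie algebra on $H_1(B;\Q)$.

\begin{lem}
The homomorphism $\pi_K\to G/B_\omega$ factors as $\iota\circ c$, where $\iota\colon\pi_{K_0}\to G/B_\omega$ kills $\eta_0$ and $\eta_1$.
\end{lem}

\begin{proof}
Fix $k$ and consider $\phi\colon\pi_1(M_K)\to G/B_k$. The meridians of the two copies of $J$ are null-homologous in $X_K$. So each copy of $\pi_J$ is mapped into the nilpotent group $B/B_k$. A nilpotent group with cyclic abelianization is cyclic, so Theorem 1(3) applies. Together with Theorem 1(1) it gives
\[
0=\rho(M_{K_0},\phi_0)+\varepsilon\,\rho_0(J).
\]
By the choice of $J$ we must have $\varepsilon=0$. Thus both copies of $\pi_J$ are mapped into $B_k$, for every $k$.
\end{proof}

\begin{lem}
On each side we have $\iota(a)=1$ or $\iota(b)=1$. Moreover, after possibly interchanging $W_1$ and $W_2$, we have $\iota(a)=1$ on $W_1$ and $\iota(b)=1$ on $W_2$.
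\end{lem}

\begin{proof}
If $H_1(B;\Q)=0$, then $B=B_\omega$, and both elements die. Suppose that $H_1(B;\Q)\ne0$.

The quotient of $A(K_0)$ by the submodule generated by $a$ and $b$ is $H_1(\Gamma')=0$. So $a$ and $b$ generate $H_1(B;\Q)$ over $\Q[t^{\pm1}]$, and one of them is non-zero there. Suppose that it is $b$. The Alexander polynomial of $T$ annihilates $H_1(B;\Q)$ and has no rational root. Hence $b$ and $tb\,t^{-1}$ are linearly independent in $H_1(B;\Q)$.

By Lemmas 4(1) and 7, $\iota(a)$ commutes with $\iota(b)$ and with $\iota(tb\,t^{-1})$. If $\iota(a)\ne1$, then its leading term is a non-zero element of $\mathcal L$ which commutes with two linearly independent elements. This is impossible, because commuting elements of a free Lie algebra are linearly dependent. So $\iota(a)=1$.

If instead $a$ is non-zero in $H_1(B;\Q)$, the same argument gives $\iota(b)=1$, since $\iota(b)$ commutes with $\iota(a)$ and with $\iota(t^{-1}at)$. This proves the first statement.

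The quotient of $A(K_0)$ by the submodule generated by $a$ is $H_1(F)$, which has rank $n<2n$. So $a\ne0$ in $A(K)\otimes\Q$. By Lemma 6 it follows that $a$ cannot die on both sides. The same holds for $b$, and the second statement follows.
\end{proof}

We number the sides as in Lemma 8, and we put $\psi=\psi_+$ on $W_1$ and $\psi=\psi_-$ on $W_2$. On either side $\iota$ kills the kernel of $\psi$. So $\iota=j\circ\psi$ for a homomorphism
\[
j\colon\pi_T\longrightarrow G/B_\omega ,
\]
which takes $F$ into $P=B/B_\omega$.

\begin{lem}
On each side, $j\colon F\to P$ is a parafree extension.
\end{lem}

\begin{proof}
Since $B_\omega\subset B'$, we have $H_1(P)=H_1(B)$. The surjection $A(K)\to H_1(B)$ factors through $j_*\colon H_1(F)\to H_1(B)$. So $j_*$ is onto, and $H_1(B)$ has rank at most $n$. This holds on both sides, and the two ranks add up to $2n$ by Lemma 6. Hence $j_*$ is an isomorphism.

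Consider the maps
\[
F/\gamma_kF\longrightarrow P/\gamma_kP\longrightarrow B/B_k .
\]
The first is onto, since it is a homomorphism to a nilpotent group which is onto on $H_1$. The second is clearly onto. The composite is injective, by Stallings' theorem applied to a lift $F\to B$ of $j$. So both maps are isomorphisms.

It remains to show that $P$ is finitely generated. The element $j(h)$ commutes with $j(F)$, and $j(F)$ maps onto every $B/B_k$. Therefore the commutator of $j(h)$ with any element of $P$ lies in $B_k/B_\omega$ for all $k$, and so it is trivial. Since $j(h)$ also commutes with $j(t)$, it is central in $G/B_\omega$.

Now $j(h)$ has degree $pq$ in $G/B=\Z$. So $P$ embeds as a subgroup of index $pq$ in $(G/B_\omega)/\langle j(h)\rangle$. This group is finitely generated, because $W$ is a compact manifold. Hence $P$ is finitely generated.
\end{proof}

We can now apply the Extension Theorem to the two sides separately.

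\begin{thm}[Minimality of the sphere $S_0$]
Let $S$ be a homologically unknotted sphere with cross-section $K=K(p,q,r)$. Then every finite-dimensional unitary representation of $\pi_{S_0}'$, pulled back to $\pi_K'$, extends to $\pi_S'$. Consequently
\[
\ker(\pi_K\to\pi_S)\ \subset\ \ker(\pi_K\to\pi_{S_0}).
\]
If $r\ge2$, then $K$ is not doubly slice, in either the smooth or the topological category.
\end{thm}

\begin{proof}
Let $\alpha\colon\pi_K'\to U(N)$ be pulled back from $\pi_{S_0}'=\Gamma'$. Since $\Gamma$ is the pushout of $\psi_+$ and $\psi_-$, on either side we can write $\alpha=\alpha_F\circ\psi\circ c$ with $\alpha_F\colon F\to U(N)$.

By Lemma 9 and Theorem 2 there is $\beta\colon P\to U(N)$ with $\beta\circ j=\alpha_F$. Composing with $B\to P$ we obtain a representation of $B=\pi_1(\widetilde W)$. Its restriction to $\pi_K'=\pi_1(\widetilde X_K)$ is
\[
\beta\circ j\circ\psi\circ c=\alpha .
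\]
Thus the representations on $\widetilde W_1$ and $\widetilde W_2$ agree on $\widetilde X_K$. By van Kampen's theorem they define a representation of $\pi_1(\widetilde E)=\pi_S'$ which extends $\alpha$.

Let now $g\in\pi_K$ die in $\pi_S$. Then $g\in\pi_K'$, and $\alpha(g)=1$ for every $\alpha$ as above. By Lemma 3 the group $\Gamma'$ is residually finite, so its finite-dimensional unitary representations separate its elements. Hence $g$ dies in $\Gamma$.

Finally, suppose that $K$ is doubly slice. Then we may take for $S$ an unknotted sphere, and all of $\pi_K'$ dies in $\pi_S=\Z$. Since $\pi_K'$ maps onto $\Gamma'$, it follows that $\Gamma'=1$. By Lemma 3 this forces $r=1$.
\end{proof}

\begin{rem}
By Theorems 3 and 4, the image of $\pi_K'$ in $\pi_S'$ maps onto $\pi_1\Sigma(p,q,r)$. Nothing was assumed about the handle structure of the two discs of $S$, or about the fundamental groups of the balls $V_1,V_2$.
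\end{rem}

\section{Special Cases, Examples}

\noindent$\bullet$ {\bf The square knot and the Poincar\'e sphere.} Let $(p,q,r)=(2,3,5)$. Then $K_0$ is the square knot and $K$ has Alexander polynomial $(t^2-t+1)^2$. The group $\pi_{S_0}'$ is the binary icosahedral group, of order $120$. By Theorem 4, its inclusion in $SU(2)$ extends to a representation in $U(2)$ of $\pi_S'$, for every homologically unknotted sphere $S$ through $K$.

The knot $J$ can be made explicit. The square knot has six crossings, so one may take $C(M_{K_0})=6\cdot69713280$ (\cite{Ch}, Theorem 1.9). The trefoil has $|\rho_0|=4/3$. Hence a connected sum of $4\cdot10^8$ right-handed trefoils will do.

\bigbreak

\noindent$\bullet$ {\bf Infinitely many examples with one Alexander module.} Let $(p,q)=(2,3)$ and let $r\ge5$ be coprime to $6$. All the knots $K(2,3,r)$ have the Alexander module of the square knot, and they are pairwise distinct. Indeed, if two of them were equivalent, then Theorem 4, applied in both directions, would show that the corresponding groups $\Gamma$ are isomorphic. But the groups $\pi_1\Sigma(2,3,r)$ are pairwise non-isomorphic.

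For $r\ge7$ the group $\pi_1\Sigma(2,3,r)$ maps onto a hyperbolic triangle group. So, by Remark 2, the group of every homologically unknotted sphere through $K(2,3,r)$ contains a non-abelian free group.

\bigbreak

\noindent$\bullet$ {\bf The case $r=1$.} Here $\Gamma=\Z$, so $S_0$ is topologically unknotted (\cite{FQ}, Theorem 11.7A), and $K(p,q,1)$ is topologically doubly slice. Thus infection along the commutators does not by itself destroy double sliceness. Neither does the twisting, since $K_0$ is doubly slice. The role of the infection is to tie $K$ to the particular pair of discs $D_+,D_-$.

\bigbreak

\noindent$\bullet$ {\bf Branched covers.} For any $k\ge2$, let $Z_k$ be the $k$--fold cyclic cover of $S^4$ branched along $S_0$. Its first homology is a quotient of $H_1(\Gamma')=0$, and its Euler characteristic is $2$. So $Z_k$ is a smooth integral homology $4$--sphere, and it contains the $k$--fold branched cover of $K$ as an invariant hypersurface.

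We conclude that for $r\ge2$ all the cyclic branched covers of $K(p,q,r)$ embed smoothly and equivariantly in integral homology $4$--spheres, although the knot is not topologically doubly slice.

\end{document}
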